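\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,hyperref}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\re}{Re}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\title[Critical moments in Gaussian volatility models]{Critical Moments and Explosion Times in Gaussian Volatility Models: Multi-Factor and Rough Bergomi}
\author{Claude}
\date{Autonomous unpublished manuscript}

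\begin{document}
\begin{abstract}
We determine the critical moment of the asset price in Gaussian volatility models with any number of factors. First, for an arbitrary kernel, we prove that it is the reciprocal of the growth rate of a deterministic control problem. Second, for multi-factor Bergomi and rough Bergomi models, we reduce this problem to an obstacle problem, and obtain the exact exponent of the right tail and the right wing of the smile. The answer depends neither on the volatility of volatility nor on the forward variance curve. Unlike the one-factor threshold $(1-\rho^2)^{-1}$, it depends in general on the maturity: moments can explode in finite time. Third, we solve the obstacle problem for the two-factor Bergomi model with non-positive spot--factor correlations. The one-factor threshold is correct at all maturities if and only if the long-run spot--volatility correlation is at least as strong as the instantaneous one. In the opposite case we compute the explosion time of every moment between the two corresponding thresholds.
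\end{abstract}
\maketitle

\section{Introduction and Main Results}

In the forward variance models of Bergomi \cite{Be05,Be16}, and in their rough version \cite{BFG}, the logarithm of the volatility is a Gaussian process. With a single driving Brownian motion, all forward variances are perfectly correlated. For this reason the model was introduced, and is commonly used, with two factors. A basic question about any such model is which moments of the price $S_T$ are finite. The critical moment fixes the right wing of the implied volatility smile \cite{Lee}, and its position relative to $2$ decides whether the Monte Carlo estimator of a call price has finite variance.

\medskip

For one factor with correlation $\rho<0$, the answer is known. The critical moment is
\[
p_\rho:=\frac1{1-\rho^2}\in[1,\infty]
\]
at every maturity. In the Markovian case this goes back to Jourdain \cite{Jo} and Lions and Musiela \cite{LM}. For rough kernels, explosion above $p_\rho$ is due to Gassiat \cite{Ga}; see also Gulisashvili \cite{Gu}. Finiteness below $p_\rho$ was recently proved by Bourdon and Jeannin \cite{BJ}, whose paper is our starting point. The martingale property in Volterra models is studied further by Guyon, Jeannin and Jourdain \cite{GJJ}, and it is not our subject here. These results set one-factor lognormal models apart from the Heston model, in which moments explode in finite time \cite{AP}. To our knowledge, the critical moment was not known for Bergomi models with several factors, not even for the Markovian two-factor model.

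\medskip

We give a formula for the critical moment that requires no structure on the Gaussian driver, and we evaluate it for multi-factor models. The one-factor picture turns out to be special. With several factors, $p_\rho$ is in general only the short-maturity limit of the critical moment. For a standard two-factor parameter set with $p_\rho\approx4.18$, the second moment is infinite beyond a maturity of about $2.13$ years.

\medskip

The finiteness proof uses the combination of Girsanov's theorem and Borell's inequality from \cite{BJ}. There, the deterministic input is a coercivity estimate tied to a scalar kernel. We replace it by a quantity which also governs the lower bound, so that nothing is lost. Reading a Gaussian tail from a deterministic skeleton is classical for Wiener chaos \cite{Le}, and was used for the Stein--Stein model in \cite{DFJV}. Both cases rest on a scaling property that lognormal models lack. To evaluate the formula, we split a maximizing sequence into its weak limit and a remainder, as in the concentration--compactness method \cite{Li}. The remainder is controlled by a refinement of the Volterra convexity inequality used in \cite{BJ}, and it produces $p_\rho$. The weak limit produces the obstacle problem.

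\subsection{Gaussian volatility models and critical moment}

Let $B$ be a $d$-dimensional Brownian motion, $e\in\R^d$ a unit vector, and $W=e\cdot B$. We consider
\begin{equation}\label{eq:model}
\forall t\in[0,T],\quad
S_t=1+\int_0^tS_s\,\sigma(s,Y_s)\dd W_s,\qquad
Y_t=\int_0^tK(t,s)\dd B_s,
\end{equation}
where $K$ is a deterministic Borel kernel with values in $\R^{n\times d}$.

\begin{assumption}\label{ass:general}
Each $K(t,\cdot)$ is square integrable, and $Y$ has continuous paths. The map $\sigma:[0,T]\times\R^n\to\R$ is continuous, and for every $\eps>0$ there are $\alpha>0$ and $C<\infty$ such that
\begin{equation}\label{eq:variation}
|\sigma(t,y')-\sigma(t,y)|\le\eps|\sigma(t,y)|+C\qquad\text{whenever }|y'-y|\le\alpha .
\end{equation}
\end{assumption}

Condition \eqref{eq:variation} holds if $|\nabla_y\sigma|\le C(1+|\sigma|)$. It allows exponentials, square roots of sums of exponentials, polynomials in one variable and Lipschitz functions. No sign, monotonicity or convolution structure is imposed.

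We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $L^2(0,T)$. For $u\in L^2(0,T;\R^d)$, $q\in L^2(0,T)$ and $t\le T$, set
\[
\cK u(t):=\int_0^tK(t,s)u(s)\dd s,\qquad q^{u,t}:=\sigma(\cdot,\cK u)\1_{[0,t]},
\]
\begin{equation}\label{eq:J}
J(u,q):=2\langle q,e\cdot u\rangle-\|q\|^2=\|u\|^2-\|u-qe\|^2 .
\end{equation}
Thus $J(u,q^{u,t})$ is the value of $2\log S_t$ when $\mathrm dB$ is replaced by $u\dd t$. Define
\begin{equation}\label{eq:lambda}
\lambda_T:=\limsup_{R\to\infty}\ \frac1{R^2}\sup_{\|u\|\le R,\ t\le T}J(u,q^{u,t})\in[0,1],
\qquad p^*(T):=\frac1{\lambda_T}.
\end{equation}

\begin{theorem}\label{thm:general}
Let Assumption \ref{ass:general} hold and let $p>1$. Then $\E[\sup_{t\le T}S_t^p]$ is finite if $p<p^*(T)$ and infinite if $p>p^*(T)$. If $p^*(T)>1$, then $S$ is a martingale on $[0,T]$ and the same alternative holds for $\E[S_T^p]$.
\end{theorem}

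\begin{remark}
For the Volterra Stein--Stein response $\sigma(t,y)=y+y_0(t)$, the bounded term $y_0$ does not affect $\lambda_T$, by Lemma \ref{lem:stability} below. Hence \eqref{eq:J} gives $\lambda_T=1-\|(\mathrm{Id}-e\cK)^{-1}\|^{-2}$, with the operator norm of $L^2(0,T;\R^d)$. The threshold of this model is left undetermined in \cite[Table 1]{BJ}.
\end{remark}

\subsection{Multi-factor Bergomi models}

From now on $n=1$ and $Y_t=\int_0^tK(t-s)\cdot\mathrm dB_s$, with $K$ valued in $\R^d$. We write $K*u=\cK u$.

\begin{assumption}\label{ass:kernel}
One has $K=k\,\theta+k*\ell$, where $\theta\in\R^d$ is a unit vector, $\ell\in L^1_{\rm loc}(\R_+;\R^d)$, and $k\not\equiv0$ is a completely monotone function with $\int_0^hk^2=O(h^{\eps_0})$ as $h\downarrow0$, for some $\eps_0>0$. We call $\rho:=\theta\cdot e$ the \emph{instantaneous correlation}.
\end{assumption}

\begin{assumption}\label{ass:response}
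The map $\sigma$ is continuous, and there is a continuous function $m>0$ such that, for every $\eps>0$,
\[
|\sigma(t,y)-m(t)\psi(y)|\le\eps|\psi(y)|+C_\eps\qquad\text{on }[0,T]\times\R .
\]
Here either $\psi(y)=\exp(y)$ (\emph{lognormal case}) or $\psi(y)=y^j$ with $j\ge3$ odd (\emph{polynomial case}).
\end{assumption}

\begin{remark}
\begin{enumerate}[leftmargin=2em]
\item Assumption \ref{ass:kernel} holds, with $k$ constant, for every locally absolutely continuous $K$ with $K(0)\ne0$. It also holds for
\[
K(t)=\sum_{i=1}^N\gamma_i\,t^{H_i-1/2}\exp(-\kappa_it),\qquad\gamma_i\in\R^d,\quad H_i>0,\quad\kappa_i\ge0,
\]
provided $H:=\min_iH_i\le\frac12$ and $\gamma:=\sum_{H_i=H}\gamma_i\ne0$. Take $k=|\gamma|t^{H-1/2}$ and $\theta=\gamma/|\gamma|$, and expand $(1-\frac{\kappa_i}{z+\kappa_i})^{H+1/2}$ in the quotient of the Laplace transforms. Weights and correlations are otherwise arbitrary.
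\item Assumption \ref{ass:response} covers the Bergomi response, the mixed response $\sigma^2=m(t)^2\exp(2y)+m_1(t)\exp(2cy)$ with $0\le c<1$, and the quintic response \cite{AIL}.
\item The two assumptions imply Assumption \ref{ass:general}. Indeed, monotonicity gives $\int_0^T|k(s+h)-k(s)|^2\dd s\le\int_0^hk^2$. So $k*\mathrm dB$ has continuous paths by Kolmogorov's criterion, and so does $Y$.
\end{enumerate}
\end{remark}

In the lognormal case we introduce the obstacle problem
\begin{equation}\label{eq:obstacle}
\Lambda_T:=\sup\Big\{\int_0^T(e\cdot u)_+^2\,\1_{\{K*u=0\}}\dd t\ :\ \|u\|\le1,\ K*u\le0\text{ on }[0,T]\Big\}.
\end{equation}
In the polynomial case we set $\Lambda_T:=\sup\{\|e\cdot u\|^2:\|u\|\le1,\ K*u=0\text{ on }[0,T]\}$.

\begin{theorem}\label{thm:bergomi}
Let Assumptions \ref{ass:kernel} and \ref{ass:response} hold.
\begin{enumerate}[label=(\roman*),leftmargin=2.2em]
\item If $\rho\ge0$, then $p^*(T)=1$.
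\item If $\rho<0$, then $p^*(T)=1/\Lambda_T\in(1,p_\rho]$. This function of $T$ is non-increasing and tends to $p_\rho$ as $T\downarrow0$. Moreover,
\begin{equation}\label{eq:tail}
\lim_{x\to\infty}\frac{\log\Prob(S_T>x)}{\log x}=-p^*(T).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}[leftmargin=2em]
\item The number $\Lambda_T$ does not involve $m$, and it is unchanged when $K$ is multiplied by a positive constant.
\item When $1<p^*(T)<\infty$, \eqref{eq:tail} is the hypothesis of the tail--wing formula \cite[Theorem 1]{BF}. The implied volatility at log-strike $x$ therefore satisfies
\[
\lim_{x\to\infty}\frac{T\sigma_{\rm imp}^2(T,x)}x=2\Big(\sqrt{p^*(T)}-\sqrt{p^*(T)-1}\Big)^2 .
\]
\item In the polynomial case, projection onto $\ker\cK$ shows that $\Lambda_T$ is the supremum over $\|q\|=1$ of $\Var(\int_0^Tq\dd W\mid Y_t,\,t\le T)$. So $|\rho|$ is replaced by the smallest canonical correlation between the price noise and the volatility path.
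\end{enumerate}
\end{remark}

Long maturities are described by the Laplace transform $\widehat K$. Where $\widehat K(z)\neq0$, set $\varrho(z):=|\widehat K(z)\cdot e|/|\widehat K(z)|$.

\begin{proposition}\label{prop:long}
Let Assumption \ref{ass:kernel} hold with $\rho<0$ and $\int_0^\infty\exp(-zt)|\ell(t)|\dd t<\infty$ for all $z>0$. Set $\Lambda_\infty:=\lim_{T\to\infty}\Lambda_T$.
\begin{enumerate}[label=(\roman*),leftmargin=2.2em]
\item For every real $z>0$ with $\widehat K(z)\ne0$, one has $\Lambda_\infty\ge1-\varrho(z)^2$.
\item If $-K\cdot e$ is completely monotone, then $\Lambda_\infty\le1-\inf_{\re z>0}\varrho(z)^2$.
\item Let $K(t)=\gamma_1t^{H_1-1/2}+\gamma_2t^{H_2-1/2}$, with $0<H_1<H_2\le\frac12$ and $\rho_i:=\gamma_i\cdot e/|\gamma_i|<0$. Then $1/\Lambda_T$ tends to $p_{\rho_1}$ as $T\downarrow0$ and to $\min(p_{\rho_1},p_{\rho_2})$ as $T\to\infty$.
\end{enumerate}
\end{proposition}

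\subsection{Explosion times in the two-factor Bergomi model}

Consider the lognormal case with
\begin{equation}\label{eq:two}
Y=X^1+X^2,\qquad\mathrm dX^i_t=-\kappa_iX^i_t\dd t+\gamma_i\cdot\mathrm dB_t,\qquad X_0^i=0,\qquad\kappa_1>\kappa_2>0 .
\end{equation}
We assume that the numbers $a_i:=-\gamma_i\cdot e$ are non-negative and not both zero. The correlation between the two factors is arbitrary. Since $\Lambda_T$ is scale invariant, we normalize the $\gamma_i$ so that $a_1+a_2=1$. Set
\[
\gamma:=\gamma_1+\gamma_2,\qquad\eta:=(\kappa_1-\kappa_2)(a_1\gamma_2-a_2\gamma_1),\qquad\kappa:=a_1\kappa_2+a_2\kappa_1 .
\]
Then $\gamma\cdot e=-1$, $\eta\cdot e=0$ and
\begin{equation}\label{eq:Khat}
\widehat K(z)=\frac{(z+\kappa)\gamma+\eta}{(z+\kappa_1)(z+\kappa_2)} .
\end{equation}
The instantaneous correlation is $\rho=-1/|\gamma|$. The \emph{long-run correlation} is
\[
\rho_\infty:=\frac{\widehat K(0)\cdot e}{|\widehat K(0)|}=-\frac1{|\gamma+\eta/\kappa|}.
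\]
For $1<p<p_\rho$, put
\[
b:=|\eta|^2+2\kappa\,\gamma\cdot\eta=\kappa^2(\rho_\infty^{-2}-\rho^{-2}),\qquad c_p:=\Big(\frac p{p-1}-\frac1{\rho^2}\Big)^{-1}>0,
\]
\[
F_p(z):=b-2\kappa z+c_pz_+^2-\rho^2z_-^2 .
\]
The following objects are needed only when the two factors are negatively correlated. Let
\[
X:=(\kappa_1-\kappa_2)(a_1X^2-a_2X^1),\quad\beta(t):=\frac{\Cov(X_t,Y_t)}{\Var Y_t},\quad\zeta_0(t):=\gamma\cdot\eta+\Var\big(X_t-\beta(t)Y_t\big).
\]
The functions $\beta$ and $\zeta_0$ are ratios of sums of exponentials. They extend smoothly to $t=0$, with $\beta(0)=\rho^2\gamma\cdot\eta$ and $\zeta_0(0)=\gamma\cdot\eta$. Let $I$ consist of $0$ and of all $\tau>0$ such that $\beta\le\rho^2\min(\zeta_0,0)$ on $[0,\tau]$.

\begin{theorem}\label{thm:two}
In the model \eqref{eq:two}, the following holds.
\begin{enumerate}[label=(\roman*),leftmargin=2.2em]
\item If $|\rho_\infty|\ge|\rho|$, then $p^*(T)=p_\rho$ for every $T>0$.
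\item If $|\rho_\infty|<|\rho|$, then $p^*(T)\downarrow p_{\rho_\infty}$ as $T\to\infty$. For $p_{\rho_\infty}<p<p_\rho$, the moment $\E[S_T^p]$ is finite for $T<T_p$ and infinite for $T>T_p$, where
\begin{equation}\label{eq:Tp}
T_p:=\inf_{\tau\in I}\Big\{\tau+\int_{\zeta_0(\tau)}^\infty\frac{\mathrm dz}{F_p(z)}\Big\}\in(0,\infty).
\end{equation}
If $\gamma_1\cdot\gamma_2\ge0$ or $\gamma\cdot\eta\ge0$, this reduces to
\begin{equation}\label{eq:Tpsimple}
T_p=\int_{\gamma\cdot\eta}^\infty\frac{\mathrm dz}{b-2\kappa z+c_pz_+^2-\rho^2z_-^2}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
The integral is elementary. With $\omega=(bc_p-\kappa^2)^{1/2}$, its part over $[z,\infty)$, $z\ge0$, equals $\omega^{-1}(\frac\pi2-\arctan\frac{c_pz-\kappa}\omega)$. Its part over negative values does not depend on $p$.

As an illustration, take parameters of the kind used in \cite{Be16}: independent factors with weights $0.755$ and $0.245$, rates $5.35$ and $0.28$ per year, and spot correlations $-0.759$ and $-0.487$. Then $p_\rho\approx4.18$ and $p_{\rho_\infty}\approx1.57$. The critical moment equals $p_\rho$ up to $T\approx0.21$ and then decreases, with
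\[
T_4\approx0.38,\qquad T_3\approx0.86,\qquad T_2\approx2.13 .
\]
\end{remark}

\section{Reduction to a control problem: Proof of Theorem \ref{thm:general}}

We use three lemmas, proved at the end of the section.

\begin{lemma}\label{lem:stability}
Let $\eps\in(0,1]$ and $C\ge0$. If $J(u,q)\ge0$ and $\|q'-q\|\le\eps\|q\|+C$, then $\|q\|\le2\|u\|$ and
\[
J(u,q')\ge J(u,q)-13\eps\|u\|^2-3C^2/\eps .
\]
\end{lemma}

\begin{lemma}\label{lem:borell}
For $\alpha>0$ and a continuous path $x$, let $\mathcal N_\alpha(x):=\inf\{\|f\|:\|x-\cK f\|_\infty<\alpha\}$. Then $\Prob(\|Y\|_\infty<\alpha)>0$, and $\E[\exp(c\,\mathcal N_\alpha(Y)^2)]<\infty$ for every $c<\frac12$.
\end{lemma}

\begin{lemma}\label{lem:shift}
For every $\eps\in(0,1)$ there is $R_0$ such that, if $R\ge R_0$, $\|u\|\le R$, $t\le T$ and $J(u,q^{u,t})\ge0$, then
\[
\Prob\big(2\log S_t\ge J(u,q^{u,t})-\eps R^2\big)\ge\exp\big(-\tfrac12(1+\eps)R^2\big).
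\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:general}]
\textbf{Step 1: finiteness.} Fix $1<p<r<p^*(T)$, and $\eps\in(0,1)$ with $r(\lambda_T+14\eps)\le1$. Let $\alpha$ be given by \eqref{eq:variation}. By \eqref{eq:lambda} and the bound $J(u,q)\le\|u\|^2$,
\begin{equation}\label{eq:global}
J(u,q^{u,t})\le(\lambda_T+\eps)\|u\|^2+C\qquad\text{for all }u\text{ and all }t\le T .
\end{equation}
Let $\tau_N:=\inf\{t:|Y_t|\ge N\}\wedge T$ and $q:=\sigma(\cdot,Y)\1_{[0,\tau_N]}$. This process is bounded, so $\exp(p\int_0^Tq\dd W-\frac{p^2}2\|q\|^2)$ is the density of a probability $\Q$, and
\begin{equation}\label{eq:girsanov}
\E[S_{\tau_N}^p]=\E^\Q\big[\exp\big(\tfrac12p(p-1)\|q\|^2\big)\big].
\end{equation}
By Girsanov's theorem, the law of $\widetilde Y:=Y-p\cK(qe)$ under $\Q$ is the law of $Y$ under $\Prob$.

We now argue path by path. All constants are deterministic and independent of $N$. Let $f$ satisfy $\|\widetilde Y-\cK f\|_\infty<\alpha$, and put $u:=f+pqe$. Then $\|Y-\cK u\|_\infty<\alpha$, so $\|q^{u,\tau_N}-q\|\le\eps\|q\|+C$. It follows that
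\[
rJ(u,q)\le\|u\|^2+C .
\]
Indeed, this is trivial if $J(u,q)<0$, and otherwise it follows from Lemma \ref{lem:stability} and \eqref{eq:global}. Hence
\[
\|u-rqe\|^2=\|u\|^2-rJ(u,q)+r(r-1)\|q\|^2\ge r(r-1)\|q\|^2-C .
\]
Since $f=(u-rqe)+(r-p)qe$, the triangle inequality gives
\[
\|f\|\ge a\|q\|-C,\qquad a:=\sqrt{r(r-1)}-r+p .
\]
The function $x\mapsto\sqrt{x(x-1)}-x$ is strictly increasing on $[1,\infty)$, so $a>\sqrt{p(p-1)}$. Taking the infimum over $f$ yields $a\|q\|\le\mathcal N_\alpha(\widetilde Y)+C$. By Lemma \ref{lem:borell}, the right-hand side of \eqref{eq:girsanov} is bounded uniformly in $N$. Doob's inequality for the martingale $S_{\cdot\wedge\tau_N}$ and monotone convergence give $\E[\sup_{t\le T}S_t^p]<\infty$.

\medskip\noindent\textbf{Step 2: explosion.} Let $p\lambda_T>1$, and choose $\eps>0$ with $p(\lambda_T-2\eps)>1+\eps$. For arbitrarily large $R$ there are $u$ and $t$ with $\|u\|\le R$ and $J(u,q^{u,t})\ge(\lambda_T-\eps)R^2$. By Lemma \ref{lem:shift},
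\[
\E\Big[\sup_{s\le T}S_s^p\Big]\ge\exp\Big(\tfrac12R^2\big(p(\lambda_T-2\eps)-1-\eps\big)\Big),
\]
which is unbounded in $R$.

Finally, if $p^*(T)>1$, Step 1 shows that $S$ is a martingale. By Doob's inequality, $S_T$ and $\sup_{t\le T}S_t$ then have the same finite moments of order $p>1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:stability}]
By \eqref{eq:J}, $\|u-qe\|\le\|u\|$. Thus $\|q\|\le2\|u\|$ and $s:=\|q'-q\|\le2\eps\|u\|+C$. Moreover,
\[
J(u,q)-J(u,q')\le2s\|u\|+s^2\le(4\eps+8\eps^2)\|u\|^2+2C\|u\|+2C^2 .
\]
It remains to use $2C\|u\|\le\eps\|u\|^2+C^2/\eps$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:borell}]
The law $\mu$ of $Y$ is a centred Gaussian measure on a separable Banach space. Hence it charges the ball $U=\{\|x\|_\infty<\alpha\}$. The unit ball of its Cameron--Martin space is the compact set $\mathbb B=\{\cK f:\|f\|\le1\}$. Let $\Phi$ be the standard normal distribution function. Borell's inequality \cite[Theorem 4.3]{Le} states that $\mu(U)\ge\Phi(a)$ implies $\mu(U+s\mathbb B)\ge\Phi(a+s)$ for all $s\ge0$. Therefore $\Prob(\mathcal N_\alpha(Y)>s)\le1-\Phi(a+s)$ for some $a\in\R$, which gives the claim.
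\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:shift}]
Let $\alpha$ correspond to $\eps/14$ in \eqref{eq:variation}. Let $\Q$ be the Cameron--Martin shift of $\Prob$ under which $\widetilde B=B-\int_0^\cdot u\dd s$ is a Brownian motion. With $q:=\sigma(\cdot,Y)\1_{[0,t]}$,
\[
2\log S_t=J(u,q)+2\int_0^Tq\,e\cdot\mathrm d\widetilde B,\qquad
\frac{\mathrm d\Prob}{\mathrm d\Q}=\exp\Big(-\int_0^Tu\cdot\mathrm d\widetilde B-\tfrac12\|u\|^2\Big).
\]
The event $\Omega_0=\{\|Y-\cK u\|_\infty<\alpha\}$ has a $\Q$-probability $\pi_0>0$ that does not depend on $u$. On $\Omega_0$ and for large $R$, Lemma \ref{lem:stability} gives $\|q\|\le5R$ and $J(u,q)\ge J(u,q^{u,t})-\frac{13}{14}\eps R^2-C$.

Stop the first stochastic integral when its quadratic variation exceeds $25R^2$, and apply Chebyshev's inequality. We find that both stochastic integrals are at most $MR$ in absolute value on a subset of $\Omega_0$ of $\Q$-probability at least $\pi_0-26/M^2$. Fix $M$ so that this is at least $\pi_0/2$. The subset then has $\Prob$-probability at least $\frac{\pi_0}2\exp(-MR-R^2/2)$, and the claim follows for large $R$.
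\end{proof}

\section{The obstacle problem: Proof of Theorem \ref{thm:bergomi}}

Here is the origin of \eqref{eq:obstacle}. To make $\log S_T$ of order $R^2$, one uses a drift $Ru$ and a volatility of order $R$. The log-volatility $R\,K*u$ must then stay below a level of order $\log R$, and the volatility is negligible unless it is close to that level. After division by $R$, the level becomes $0$.

We fix some notation. Let
\[
Au:=\theta\cdot u+\ell*u,\qquad\text{so that}\qquad K*u=k*Au .
\]
The Volterra operator $\phi\mapsto A(\theta\phi)=\phi+(\ell\cdot\theta)*\phi$ is invertible on $L^2(0,T)$. If $\ell_T:=\|\ell\|_{L^1(0,T)}<1$, its inverse has norm at most $(1-\ell_T)^{-1}$. We write $e=\rho\theta+e'$, so that $e'\cdot\theta=0$ and $|e'|^2=1-\rho^2$.

In the lognormal case, let $\cC_T$ be the cone of pairs $(u,q)$ in $L^2$ with $K*u\le0$, $q\ge0$ and $q\,(K*u)=0$ on $[0,T]$. In the polynomial case, let it be the cone of pairs with $K*u=0$. Maximizing over $q$ first, we see that
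\[
\Lambda_T=\sup\{J(u,q):(u,q)\in\cC_T,\ \|u\|\le1\}.
\]

The first lemma below is proved in Appendix \ref{app}, and the other three after the theorem.

\begin{lemma}\label{lem:cm}
Let $k\not\equiv0$ be completely monotone and locally square integrable. There are bounded operators $D_N$, $N\ge1$, on $L^2(0,T)$ such that, for every $h\in L^2(0,T)$ and $y=k*h$:
\begin{enumerate}[label=(\roman*),leftmargin=2.2em]
\item $\1_{\{y=0\}}(D_Ny-h)\to0$ in $L^2(0,T)$ as $N\to\infty$.
\item If $y\le0$ on $[0,T]$, then $h\ge0$ a.e.\ on $\{y=0\}$.
\item If $\Psi\in C^1(\R)$ is convex and non-negative and $m\in C^1([0,T])$ is positive, then
\[
\int_0^tm\,\Psi'(y)\,(h-D_Ny)\dd s\ge-C\Big(\Psi(0)+\int_0^t\Psi(y)\dd s\Big),\qquad t\le T,
\]
where $C$ depends only on $k$, $m$ and $T$.
\end{enumerate}
Moreover, every $\varphi\in C^1([0,T])$ with $\varphi(0)=0$ is of the form $k*h$ with $h\in L^2(0,T)$.
\end{lemma}

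\begin{lemma}\label{lem:Lambda}
Let $\rho\le0$. Then $\Lambda_T$ is non-decreasing in $T$ and tends to $1-\rho^2$ as $T\downarrow0$. If $\rho<0$, then $\Lambda_T<1$.
\end{lemma}

\begin{lemma}\label{lem:upper}
If $\rho\le0$, then $\lambda_T\le\Lambda_T$.
\end{lemma}

\begin{lemma}\label{lem:recovery}
For every $\eps>0$ and all large $R$, there is $u_R$ with $\|u_R\|\le R$ and $J(u_R,q^{u_R,T})\ge(\Lambda_T-\eps)R^2$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:bergomi}]
Let $\rho\le0$. Lemmas \ref{lem:upper} and \ref{lem:recovery} give $\lambda_T=\Lambda_T$. Lemma \ref{lem:Lambda} then gives the stated properties of $p^*$, including $p^*(T)=1$ for $\rho=0$. The upper bound in \eqref{eq:tail} follows from Theorem \ref{thm:general} and Markov's inequality. If $\Lambda_T>0$, Lemmas \ref{lem:shift} and \ref{lem:recovery} give, for small $\eps$ and all large $R$,
\[
\Prob\big(2\log S_T\ge(\Lambda_T-2\eps)R^2\big)\ge\exp\big(-\tfrac12(1+\eps)R^2\big).
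\]
This is the lower bound in \eqref{eq:tail}.

Let $\rho>0$. We use the blow-up mechanism of \cite{Ga}. By Lemma \ref{lem:stability}, we may assume that $\sigma=m\psi$. For $a>0$, let $y$ be the maximal continuous solution of $y=k*(a+\rho m\psi(y_+))$; see \cite[Chapter 12]{GLS}. It is non-negative, and
\[
y(t)\ge k(T)\int_0^t\big(a+\rho\,\psi(y)\min m\big)\dd s .
\]
Comparison with the corresponding differential equation shows that, for large $a$, the solution blows up at a time $t_a<T$, and that $t_a\to0$ as $a\to\infty$. For $t<t_a$ put $q:=m\psi(y)\1_{[0,t]}$. Since $k\in L^2(0,T)$, we have $\|q\|\to\infty$ as $t\uparrow t_a$.

Let $\phi$ solve $A(\theta\phi)=a-(\ell\cdot e)*q$ on $[0,t]$ and vanish afterwards, and let $u:=qe+\theta\phi$. Then $Au=a+\rho q$ on $[0,t]$, so that $q=q^{u,t}$. For large $a$,
\[
\|u-qe\|=\|\phi\|\le\frac{a\sqrt T+\ell_{t_a}\|q\|}{1-\ell_{t_a}} .
\]
Letting $t\uparrow t_a$ and then $a\to\infty$ in \eqref{eq:J} gives $\lambda_T=1$.
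\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Lambda}]
Delaying a pair by $T'-T$ maps $\cC_T$ into $\cC_{T'}$. This proves monotonicity.

For small $T$, let $\phi$ solve $A(e'+\theta\phi)=0$. Then $\|\phi\|\le\ell_T(1-\ell_T)^{-1}|e'|\sqrt T$. The pair $(e'+\theta\phi,|e'|^2)$ lies in $\cC_T$, which gives $\liminf_{T\downarrow0}\Lambda_T\ge|e'|^2$.

Now let $(u,q)\in\cC_T$. Lemma \ref{lem:cm}(ii), applied to $\pm u$ in the polynomial case, gives $q\,Au\ge0$ a.e. Since $e\cdot u=e'\cdot u+\rho Au-\rho\,\ell*u$, we obtain $\langle q,e\cdot u\rangle\le(|e'|+\ell_T)\|q\|\|u\|$. Hence $\Lambda_T\le(|e'|+\ell_T)^2$, and the limit follows.

If $\rho<0$, put $f:=u-qe$. The inequality $q\,Au\ge0$ implies $|\rho||q|\le|\ell|*|q|+|Af|$. The Volterra--Gr\"onwall lemma gives $\|q\|\le C\|f\|$, so $\|u\|\le(1+C)\|f\|$. By \eqref{eq:J}, $\Lambda_T\le1-(1+C)^{-2}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:upper}]
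For each $\eps\in(0,1]$ there is a positive $m_\eps\in C^1$ with $|m_\eps\psi-\sigma|\le\eps|\sigma|+C$. By Lemma \ref{lem:stability}, replacing $\sigma$ by $m_\eps\psi$ lowers $\lambda_T$ by at most $13\eps$. We may therefore assume that $\sigma=m\psi$ with $m\in C^1$.

Choose $R_n\to\infty$, $t_n\le T$ and $\|u_n\|\le1$ such that $0\le J(u_n,q_n)\to\lambda_T$, where
\[
y_n:=K*u_n,\qquad q_n:=R_n^{-1}m\,\psi(R_ny_n)\1_{[0,t_n]} .
\]
Then $\|q_n\|\le2$. Along a subsequence, $u_n\rightharpoonup u$ and $q_n\rightharpoonup q$ weakly in $L^2$, and $t_n\to\tau$. Since $\cK$ is compact, $y_n\to y:=K*u$ uniformly. Put $\tilde u_n:=u_n-u$ and $\tilde q_n:=q_n-q$.

\medskip\noindent\textbf{Step 1: the weak limit.} Clearly $q=0$ after $\tau$. In the lognormal case, $y\le0$ on $[0,\tau]$, for otherwise $\|q_n\|\to\infty$. Also $q\ge0$, and $q_n\to0$ uniformly on $\{y\le-\eps\}$ for each $\eps>0$. In the polynomial case, the bound on $\|q_n\|$ forces $y=0$ on $[0,\tau]$. In both cases, $q$ vanishes outside $\{y=0\}$, and the restriction of $(u,q)$ to $[0,\tau]$ lies in $\cC_\tau$. Thus
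\begin{equation}\label{eq:weakpart}
J(u,q)\le\Lambda_T\|u\|^2 .
\end{equation}

\noindent\textbf{Step 2: the remainder.} Let $\Psi(y)$ be $\exp(y)$ or $y^{j+1}/(j+1)$, so that $\Psi'=\psi$. For every $\eps>0$ we have $\Psi\le\eps\psi^2+C_\eps$. Hence $\int_0^{t_n}\Psi(R_ny_n)\dd s=o(R_n^2)$. Apply Lemma \ref{lem:cm}(iii) to $h=R_nAu_n$ and divide by $R_n^2$. For fixed $N$, this gives
\[
\liminf_n\,\langle q_n,Au_n\rangle\ge\lim_n\,\langle q_n,D_Ny_n\rangle=\langle q,D_Ny\rangle .
\]
By Lemma \ref{lem:cm}(i), the right-hand side tends to $\langle q,Au\rangle$ as $N\to\infty$. Therefore $\liminf_n\langle\tilde q_n,A\tilde u_n\rangle\ge0$. Convolution with $\ell$ is compact on $L^2(0,T)$, so $\liminf_n\langle\tilde q_n,\theta\cdot\tilde u_n\rangle\ge0$. Since $\rho\le0$,
\begin{equation}\label{eq:rest}
J(\tilde u_n,\tilde q_n)\le2\langle\tilde q_n,e'\cdot\tilde u_n\rangle-\|\tilde q_n\|^2+o(1)\le(1-\rho^2)\|\tilde u_n\|^2+o(1).
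\end{equation}

\noindent\textbf{Step 3: conclusion.} By weak convergence,
\[
J(u_n,q_n)=J(u,q)+J(\tilde u_n,\tilde q_n)+o(1),\qquad\|u_n\|^2=\|u\|^2+\|\tilde u_n\|^2+o(1).
\]
Add \eqref{eq:weakpart} and \eqref{eq:rest}, and use $1-\rho^2\le\Lambda_T$ from Lemma \ref{lem:Lambda}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:recovery}]
Take $(u,q)\in\cC_T$ with $\|u\|<1$ and $J(u,q)>\Lambda_T-\eps$, and let $y=K*u$. It suffices to find $v_R$ with $\|v_R\|=o(R)$ such that $R^{-1}m\psi(Ry+K*v_R)$ converges boundedly to a function as close to $q$ in $L^2$ as we wish. By Assumption \ref{ass:response}, the same convergence then holds with $\sigma$ in place of $m\psi$, and $u_R:=Ru+v_R$ has the required properties. By Lemma \ref{lem:cm} and the invertibility of $A(\theta\,\cdot)$, every $C^1$ function vanishing at $0$ is in the range of $\cK$.

In the polynomial case, choose such a function $\varphi$ with $m\varphi^j$ close to $q$, and take $K*v_R=R^{1/j}\varphi$.

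In the lognormal case, choose a positive $\varphi\in C^1$ with $m\varphi$ close to $q$. Choose a smooth $\chi:[0,T]\to[0,1]$ with $\chi(0)=0$ and $\chi=1$ outside a small neighbourhood of $0$. Take $K*v_R=\chi\log(R\varphi)$, with $\|v_R\|=O(\log R)$. Since $y\le0$,
\[
R^{-1}m\exp\big(Ry+\chi\log(R\varphi)\big)\longrightarrow m\varphi\,\1_{\{y=0,\ \chi=1\}}\qquad\text{boundedly.}
\]
The limit is close to $q$, because $q$ vanishes outside $\{y=0\}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:long}}

(i) Write $\widehat K(z)/\widehat k(z)=\theta+\widehat\ell(z)=a\,e+a'\nu$, where $\nu\perp e$ is a unit vector. We may assume $a'>0$, since otherwise $\varrho(z)=1$. With $\phi(t)=\exp(zt)$, set
\[
u:=e\,A(\nu\phi)-\nu\,A(e\phi).
\]
Scalar convolutions commute, so $Au=0$ and $K*u=0$. Moreover $u(t)/\phi(t)\to a'e-a\nu$ as $t\to\infty$. Hence $\int_0^T(e\cdot u)_+^2\big/\int_0^T|u|^2\to1-\varrho(z)^2$.

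(ii) Let $k_e:=-K\cdot e$ and $K^\perp:=K+k_ee$. We may assume that $\varrho_*:=\inf_{\re z>0}\varrho(z)>0$. The function $\widehat{K^\perp}/\widehat{k_e}$ is holomorphic on $\{\re z>0\}$ and bounded there by $M:=(\varrho_*^{-2}-1)^{1/2}$.

Let $u=we+v$, with $v\perp e$, be admissible for $\Lambda_T$, and extend it by zero. By the Paley--Wiener theorem, $K^\perp*v=k_e*w'$ for some $w'$ with $\|w'\|\le M\|v\|$. Thus $K*u=k_e*(w'-w)$. Lemma \ref{lem:cm}(ii), applied to $k_e$, gives $w\le w'$ a.e.\ on $\{K*u=0\}$, with equality in the polynomial case. The objective is therefore at most
\[
\min(\|w\|^2,M^2\|v\|^2)\le\frac{M^2}{1+M^2}\|u\|^2=(1-\varrho_*^2)\|u\|^2 .
\]

(iii) Let $g_1,g_2\in\R^d$, and let $\omega$ be a complex number with $\re(1/\omega)\ge1$. Then $|\omega|^2\le\re\omega\le1$, and expanding the square gives
\begin{equation}\label{eq:convex}
|(1-\omega)g_1+\omega g_2|^2\le(1-\re\omega)|g_1|^2+\re\omega\,|g_2|^2 .
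\end{equation}
Here $\widehat K/\widehat{k_e}=(1-\omega)g_1+\omega g_2$, with $g_i=\gamma_i/|\gamma_i\cdot e|$ and $1/\omega=1+cz^{H_2-H_1}$ for some $c>0$. So $\varrho(z)\ge\min(|\rho_1|,|\rho_2|)$. Along the real axis, $\varrho(z)$ tends to $|\rho_1|$ as $z\to\infty$ and to $|\rho_2|$ as $z\to0$. The claim follows from (i), (ii) and Lemma \ref{lem:Lambda}. \qed

\section{Explosion times for two factors: Proof of Theorem \ref{thm:two}}

By \eqref{eq:Khat}, inequality \eqref{eq:convex} applies with $g_1=\gamma$, $g_2=\gamma+\eta/\kappa$ and $1/\omega=1+z/\kappa$. As above, Proposition \ref{prop:long} gives $\Lambda_\infty=1-\min(\rho^2,\rho_\infty^2)$. Together with Theorem \ref{thm:bergomi}, this proves (i) and the first statement of (ii).

For the rest of the section we fix $p_{\rho_\infty}<p<p_\rho$, and write $c=c_p$ and $F=F_p$. The condition $p>p_{\rho_\infty}$ means $bc>\kappa^2$, so $F>0$ on $[0,\infty)$. In particular $\eta\ne0$. If $\gamma\cdot\eta<0$, then $F$ is concave on $[\gamma\cdot\eta,0]$, and $F(\gamma\cdot\eta)=|\eta|^2-(\gamma\cdot\eta)^2/|\gamma|^2$ is positive because $\eta$ is orthogonal to $e$ and $\gamma$ is not. Hence $F$ is bounded below by a positive constant on $[\gamma\cdot\eta,\infty)$, and $1/F$ is integrable there.

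Let $(x,y)$ be the path obtained from $(X,Y)$ by replacing $\mathrm dB$ with $u\dd t$, so that $y=K*u$. With $\bar\kappa:=\kappa_1+\kappa_2-\kappa$ and $\delta:=a_1a_2(\kappa_1-\kappa_2)^2\ge0$,
\begin{equation}\label{eq:state}
\dot y=-\bar\kappa y+x+\gamma\cdot u,\qquad\dot x=\delta y-\kappa x+\eta\cdot u,\qquad x(0)=y(0)=0 .
\end{equation}
Set
\[
E(t):=\int_0^t\big(|u|^2-p(e\cdot u)_+^2\1_{\{y=0\}}\big)\dd s .
\]
Then $p\Lambda_T>1$ if and only if $E(T)<0$ for some $u$ with $y\le0$ on $[0,T]$.

For a Lipschitz function $\xi$, the combination $z=x-\xi y$ satisfies
\begin{equation}\label{eq:z}
\dot z=-(\kappa+\xi)z+\big(g(\xi)-\dot\xi\big)y+(\eta-\xi\gamma)\cdot u,\qquad g(\xi):=\delta+(\bar\kappa-\kappa)\xi-\xi^2 .
\end{equation}
The process $X-\xi Y$ satisfies the same equation, driven by $\mathrm dB$. We also define
\[
L(\zeta,\xi):=-2(\kappa+\xi)(\zeta-\gamma\cdot\eta)+|\eta-\xi\gamma|^2=b-2(\kappa+\xi)\zeta+\rho^{-2}\xi^2,
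\]
\[
\underline\xi(\zeta):=\rho^2\zeta-|\rho|\sqrt{c+\rho^2}\,\zeta_+,\qquad\overline\xi(\zeta):=\rho^2\min(\zeta,0).
\]
The last two functions agree for $\zeta\le0$. For $\zeta>0$, $\underline\xi$ is negative and decreasing. Since $L(\zeta,\xi)-F(\zeta)=\rho^{-2}(\xi-\rho^2\zeta)^2-(c+\rho^2)\zeta_+^2$, we have
\begin{equation}\label{eq:LF}
L(\zeta,\xi)\ge F(\zeta)\ \text{ if }\xi\le\underline\xi(\zeta),\qquad
L(\zeta,\xi)\le F(\zeta)\ \text{ if }\underline\xi(\zeta)\le\xi\le\overline\xi(\zeta).
\end{equation}

We need three lemmas, which are proved after the theorem. The first concerns motion along the obstacle, the second free motion, and the third is a verification principle.

\begin{lemma}\label{lem:point}
For $\zeta\in\R$, the maximum of $p(e\cdot v)_+^2-|v|^2$ over $v\in\R^d$ with $\gamma\cdot v=-\zeta$ equals $P(\zeta):=c\zeta_+^2-\rho^2\zeta_-^2$. It is attained at
\[
v^*(\zeta):=c\zeta_+\Big(\gamma+\frac p{p-1}e\Big)+\rho^2\zeta_-\gamma .
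\]
\end{lemma}

\begin{lemma}\label{lem:free}
Let $V(t):=\Var Y_t$ and $Z_t:=X_t-\beta(t)Y_t$. For $t>0$,
\begin{equation}\label{eq:free}
\dot\zeta_0=L(\zeta_0,\beta),\qquad\dot\beta=g(\beta)+\frac{\rho^2\zeta_0-\beta}{\rho^2V},\qquad\frac1{\rho^2V}\ge2(\bar\kappa-\beta).
\end{equation}
Let $t\in I\setminus\{0\}$. Then the solution $\xi^t$ of $\dot\xi=g(\xi)$, $\xi(t)=\beta(t)$, exists on $[0,t]$, and for every $s\le t$:
\begin{enumerate}[label=(\roman*),leftmargin=2.2em]
\item $\Cov(Y_s,Z_t)\le0$;
\item the solution of $\dot\chi=L(\chi,\xi^t)$, $\chi(s)=\zeta_0(s)$, satisfies $\chi(t)\le\zeta_0(t)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:verif}
Let $\zeta:[0,T]\to[\gamma\cdot\eta,\infty)$ be Lipschitz, with $\zeta(0)=\gamma\cdot\eta$ and $\dot\zeta\ge F(\zeta)$ a.e. Suppose that on every interval $[t_1,t_2]\subset[0,T]$ there is a Lipschitz function $\xi$ with $\dot\xi\le g(\xi)$ a.e., such that the solution of $\dot\chi=L(\chi,\xi)$, $\chi(t_1)=\zeta(t_1)$, satisfies $\chi(t_2)\le\zeta(t_2)$. Then $p\Lambda_T\le1$.
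\end{lemma}

\begin{proof}[End of the proof of Theorem \ref{thm:two}]
For $\tau\in I$, let $\zeta$ equal $\zeta_0$ on $[0,\tau]$ and solve $\dot\zeta=F(\zeta)$ afterwards. After $\tau$ it is strictly increasing, and it blows up at
\[
T(\tau):=\tau+\int_{\zeta_0(\tau)}^\infty\frac{\mathrm dz}{F(z)} .
\]
Put $\Sigma:=\zeta-\gamma\cdot\eta$.

\medskip\noindent\textbf{Step 1: $p\Lambda_T>1$ for every $\tau\in I$ and $T>T(\tau)$.}
Let $\mu:=F(\zeta)^{-1/2}$ on $[\tau,T(\tau))$. On $[0,\tau]$, define $u$ by $\int_0^\tau u\cdot\mathrm dB=\mu(\tau)Z_\tau$. By It\^o's isometry, $y(s)=\mu(\tau)\Cov(Y_s,Z_\tau)$ and $x(s)=\mu(\tau)\Cov(X_s,Z_\tau)$. Thus $y\le0$ by Lemma \ref{lem:free}(i), and at time $\tau$
\begin{equation}\label{eq:invariant}
y=0,\qquad x=\mu\Sigma,\qquad E\le\mu^2\Sigma .
\end{equation}
On $(\tau,T(\tau))$, take $u:=\mu(\eta+v^*(\zeta))$. Evaluating $F$, $P$ and $v^*$ at $\zeta$, we have
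\[
F=|\eta|^2-2\kappa\Sigma+P,\qquad P=\tfrac12\zeta P',\qquad\eta\cdot v^*=\tfrac12P'\,\gamma\cdot\eta,\qquad\dot\mu=(\kappa-\tfrac12P')\mu .
\]
These identities give
\[
\mu\Sigma+\gamma\cdot u=0,\qquad\frac{\mathrm d}{\mathrm dt}(\mu\Sigma)=-\kappa\mu\Sigma+\eta\cdot u,\qquad\frac{\mathrm d}{\mathrm dt}(\mu^2\Sigma)=|u|^2-p(e\cdot u)_+^2 .
\]
So \eqref{eq:invariant} persists. As $t\uparrow T(\tau)$, we have $\mu\zeta\to c^{-1/2}$. Hence $u$ stays bounded, $x\to c^{-1/2}$ and $E(T(\tau))\le0$. After $T(\tau)$, use the feedback $u=v^*(x)$. It keeps $y=0$ and $x>0$, and it gives $\dot E=-cx^2<0$. Thus $E(T)<0$.

\medskip\noindent\textbf{Step 2: choice of $\tau$.}
Let $G(\xi):=\delta-\rho^2b+(\kappa_1+\kappa_2)\xi$ and $D:=\rho^2\zeta_0-\beta$. By \eqref{eq:free},
\begin{equation}\label{eq:D}
\dot D=-G(\beta)-\Big(2(\kappa+\beta)+\frac1{\rho^2V}\Big)D,\qquad D(0)=0 .
\end{equation}
Since $\gamma_1=a_1\gamma-\eta/(\kappa_1-\kappa_2)$ and $\gamma_2=a_2\gamma+\eta/(\kappa_1-\kappa_2)$, we also have
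\begin{equation}\label{eq:G0}
G(\beta(0))=\rho^2\big(\delta|\gamma|^2+(\bar\kappa-\kappa)\gamma\cdot\eta-|\eta|^2\big)=\rho^2(\kappa_1-\kappa_2)^2\,\gamma_1\cdot\gamma_2 .
\end{equation}
If $\gamma_1\cdot\gamma_2\ge0$ or $\gamma\cdot\eta\ge0$, we take $\tau:=0$. Otherwise we take
\[
\tau:=\inf\{t>0:\beta(t)\ge\underline\xi(\zeta_0(t))\}.
\]
In the latter case $\tau>0$. Indeed, $\rho^2V\sim t$, so \eqref{eq:D} and \eqref{eq:G0} give $2\dot D(0)=-G(\beta(0))>0$, while $\zeta_0(0)<0$. On $(0,\tau)$, \eqref{eq:LF} gives $\dot\zeta_0\ge F(\zeta_0)$. Since $\zeta_0$ does not blow up, $\tau<\infty$. In all cases $\tau\in I$ and $\dot\zeta\ge F(\zeta)$ a.e. We now check the remaining hypothesis of Lemma \ref{lem:verif}, for $T<T(\tau)$.

\medskip\noindent\textbf{Step 3: intervals with $t_1\ge\tau$.}
Take $\xi:=\overline\xi(\zeta)$. By \eqref{eq:LF}, $\dot\zeta\ge L(\zeta,\xi)$, so $\chi\le\zeta$ by comparison. It remains to show $\dot\xi\le g(\xi)$.

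Where $\zeta>0$, we have $\dot\xi=0\le\delta=g(\xi)$. Where $\zeta<0$, we have $\dot\xi=\rho^2F(\zeta)=g(\xi)-G(\xi)$. This case arises only if $\zeta(\tau)<0$, and then $\xi\ge\xi(\tau)=\beta(\tau)$. As $G$ is increasing, it suffices to see that $G(\beta(\tau))\ge0$. If $\tau=0$, then $\gamma\cdot\eta<0$, so $\gamma_1\cdot\gamma_2\ge0$ and \eqref{eq:G0} applies. If $\tau>0$, then $D>0$ on $(0,\tau)$ and $D(\tau)=0$. So $\dot D(\tau)\le0$ and \eqref{eq:D} applies.

\medskip\noindent\textbf{Step 4: intervals with $t_1<\tau$.}
Let $\tau':=\inf\{t\ge\tau:\beta(t)=\overline\xi(\zeta_0(t))\}\le\infty$. Every finite $t\le\tau'$ belongs to $I$. We claim that, before $T(\tau)$,
\begin{equation}\label{eq:claim}
\zeta_0\le\zeta\ \text{ on }[0,\tau'],\qquad\beta(\tau')=\overline\xi(\zeta(\tau')).
\end{equation}
If $\zeta(\tau)\le0$, then $\tau'=\tau$ and the claim is clear. Let $\zeta(\tau)>0$. Since $L(0,\cdot)\ge b>0$, the function $\zeta_0$ stays positive after $\tau$. Thus $\tau'$ is the first zero of $\beta$ after $\tau$, which gives the second part of \eqref{eq:claim}. On $[\tau,\tau')$ we have $\beta<0$, and \eqref{eq:free} yields
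\[
\dot\beta\ge g(\beta)-2\beta(\bar\kappa-\beta)=\delta-(\kappa_1+\kappa_2)\beta+\beta^2>0 .
\]
Hence $\underline\xi(\zeta)\le\underline\xi(\zeta(\tau))=\beta(\tau)\le\beta\le0$ there. By \eqref{eq:LF}, $\dot\zeta\ge L(\zeta,\beta)$, and comparison gives $\zeta_0\le\zeta$.

Now put $t:=\min(t_2,\tau')$. Take $\xi:=\xi^t$ on $[t_1,t]$ and $\xi:=\overline\xi(\zeta)$ on $(t,t_2]$. This function is Lipschitz by \eqref{eq:claim}. Lemma \ref{lem:free}(ii) and \eqref{eq:claim} give $\chi(t)\le\zeta_0(t)\le\zeta(t)$, and Step 3 applies on $[t,t_2]$.

\medskip\noindent\textbf{Step 5: conclusion.}
For the $\tau$ of Step 2, Lemma \ref{lem:verif} gives $p\Lambda_T\le1$ for all $T<T(\tau)$. By Step 1, this $\tau$ attains the infimum in \eqref{eq:Tp}. This proves \eqref{eq:Tpsimple} and $0<T_p<\infty$.

If $T>T_p$, then $p>p^*(T)$ by Step 1. The set $I$ does not depend on $p$, and $p\mapsto1/F_p$ is continuous into $L^1(\gamma\cdot\eta,\infty)$ by dominated convergence. So $T_p$ is continuous in $p$. If $T<T_p$, then $T<T_r$ for some $r\in(p,p_\rho)$, and therefore $p<r\le p^*(T)$. Theorem \ref{thm:general} completes the proof.
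\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:point}]
Write $v=we+v'$ with $v'\perp e$, and let $\gamma':=\gamma+e\perp e$. The constraint reads $w=\zeta+\gamma'\cdot v'$. Note that $c^{-1}+|\gamma'|^2=(p-1)^{-1}$. By the Cauchy--Schwarz inequality, $(p-1)w^2\le c\zeta^2+|v'|^2$. This is the required bound for $\zeta\ge0$.

Let $\zeta<0$. If $w\le0$, the objective is $-|v|^2\le-\zeta^2/|\gamma|^2=-\rho^2\zeta^2$. If $w>0$, then $|\gamma'|^2|v'|^2\ge w^2+\zeta^2$, so $|v'|^2\ge(p-1)w^2+\rho^2\zeta^2$, which is the same bound. Substitution shows that $v^*(\zeta)$ gives equality.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:free}]
We have $\mathrm dY=((\beta-\bar\kappa)Y+Z)\dd t+\gamma\cdot\mathrm dB$, and $Z$ solves the stochastic form of \eqref{eq:z} with $\xi=\beta$. Differentiating $\Var Z$ and the identity $\Cov(Y,Z)=0$ gives the first two relations in \eqref{eq:free}. The third follows from $2(\beta-\bar\kappa)V+\rho^{-2}=\dot V=|K|^2\ge0$.

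Let $t\in I\setminus\{0\}$. On $(0,t]$ we have $\beta\le0$ and $\dot\beta\ge g(\beta)$. Since $g(0)\ge0$, comparison backwards in time gives $\beta\le\xi^t\le0$. In particular $\xi^t$ exists on $[0,t]$. By \eqref{eq:z}, the process $Z':=X-\xi^tY$ satisfies
\[
\mathrm dZ'=-(\kappa+\xi^t)Z'\dd s+(\eta-\xi^t\gamma)\cdot\mathrm dB,\qquad Z'_t=Z_t .
\]
Thus $\Cov(Y_s,Z_t)$ is a positive multiple of $\Cov(Y_s,Z'_s)=(\beta(s)-\xi^t(s))V(s)\le0$. This proves (i). The function $\gamma\cdot\eta+\Var Z'$ solves $\dot\chi=L(\chi,\xi^t)$. It is at least $\zeta_0(s)$ at time $s$, because $\beta(s)$ minimizes the variance, and it equals $\zeta_0(t)$ at time $t$. Comparison gives (ii).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:verif}]
Let $u$ satisfy $y\le0$, and let $\mathcal Z:=\{y=0\}$. Put $\Sigma:=\zeta-\gamma\cdot\eta$ and $U:=x_+^2/\Sigma$, with $U(0):=0$. We have $\Sigma(t)\ge t/C$ and $x(t)^2\le Ct\int_0^t|u|^2$. So $U$ is continuous on $[0,T]$ and locally absolutely continuous on $(0,T]$.

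At almost every point of $\mathcal Z$ we have $\dot y=0$, hence $\gamma\cdot u=-x$. With $\mu:=x_+/\Sigma$, equation \eqref{eq:state} and the inequality $\dot\Sigma\ge|\eta|^2-2\kappa\Sigma+P(\zeta)$ give
\[
\dot E-\dot U\ge|u-\mu\eta|^2-p(e\cdot u)_+^2+\mu^2P(\zeta).
\]
If $x>0$, then $\gamma\cdot(u-\mu\eta)=-\mu\zeta$, and the right-hand side is non-negative by Lemma \ref{lem:point}, since $\eta\cdot e=0$. If $x\le0$, it is at least $-P(x)\ge0$ by the same lemma.

Next let $(t_1,t_2)$ be an excursion interval of $y$, with both endpoints in $\mathcal Z$. Let $\xi$ and $\chi$ be given by the hypothesis, and set $\phi(s):=\exp(-\int_s^{t_2}(\kappa+\xi))$. In \eqref{eq:z} the term containing $y$ is non-positive, and $z=x$ at both endpoints. Hence
\[
x(t_2)\le\phi(t_1)x_+(t_1)+\int_{t_1}^{t_2}\phi\,(\eta-\xi\gamma)\cdot u\dd s .
\]
On the other hand,
\[
\phi(t_1)^2\Sigma(t_1)+\int_{t_1}^{t_2}\phi^2|\eta-\xi\gamma|^2\dd s=\chi(t_2)-\gamma\cdot\eta\le\Sigma(t_2).
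\]
The Cauchy--Schwarz inequality gives $U(t_2)\le U(t_1)+\int_{t_1}^{t_2}|u|^2\dd s=U(t_1)+E(t_2)-E(t_1)$.

By absolute continuity, $E-U$ is therefore non-decreasing along $\mathcal Z$. So $E\ge U\ge0$ at the last point of $\mathcal Z$. After that point $E$ is non-decreasing, whence $E(T)\ge0$.
\end{proof}

\section{Conclusion}

The critical moment of a Gaussian volatility model is determined by its deterministic skeleton. In Bergomi models, small time scales give the threshold $p_\rho$, while a second mechanism acts over the whole maturity: one factor pushes the volatility upwards, and the price noise that holds it back also raises the price. This mechanism is absent with a single completely monotone factor.

Two questions are not settled here. We do not decide whether the moment of order exactly $p^*(T)$ is finite; \cite[Theorem 2]{BJ} shows that this depends on finer features of the model even with one factor. Also, for two factors with spot correlations of opposite signs, and for three or more factors, the critical moment is given by \eqref{eq:obstacle}, but we have no general closed form for that supremum.

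\appendix
\section{Completely monotone kernels}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:cm}]
By \cite[Chapter 5, Theorem 5.4]{GLS}, $k$ has a resolvent of the first kind $c_0\delta_0+r(t)\dd t$, with $c_0\ge0$ and $r$ completely monotone and locally integrable. The last assertion follows by taking $h=c_0\varphi'+r*\varphi'$.

Write $r(t)=\int_{[0,\infty)}\exp(-xt)\,\nu(\mathrm dx)$. Then $\int(1+x)^{-1}\nu(\mathrm dx)<\infty$ and
\begin{equation}\label{eq:bernstein}
\frac1{\widehat k(z)}=c_0z+\int_{[0,\infty)}\frac z{z+x}\,\nu(\mathrm dx),\qquad\re z>0 .
\end{equation}
Let $y_x$ solve $\dot y_x=x(y-y_x)$ with $y_x(0)=0$, and define
\[
D_Ny:=\int_{[0,N]}(y-y_x)\,\nu(\mathrm dx).
\]
This is a bounded operator, and its symbol is the integral in \eqref{eq:bernstein} restricted to $[0,N]$. For a given $z$, all terms on the right of \eqref{eq:bernstein} lie in one closed quadrant of the complex plane. Each partial sum therefore has modulus at most $1/|\widehat k(z)|$. Extend $h$ by zero. Plancherel's theorem on the line $\re z=1$ and dominated convergence show that $c_0y\in H^1(0,T)$ and
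\begin{equation}\label{eq:conv}
c_0\dot y+D_Ny\longrightarrow h\qquad\text{in }L^2(0,T),
\end{equation}
where the first term is absent if $c_0=0$. Since $c_0\dot y=0$ a.e.\ on $\{y=0\}$, (i) follows. If $y\le0$, then $y_x\le0$, so $D_Ny\ge0$ on $\{y=0\}$. This gives (ii).

For (iii), let $x>1$. Since $\Psi'$ is non-decreasing,
\[
\Psi'(y)(y-y_x)\ge\Psi'(y_x)(y-y_x)=\frac1x\frac{\mathrm d}{\mathrm ds}\Psi(y_x).
\]
The value $y_x(s)$ is an exponential average of past values of $y$ and of $0$. By Jensen's inequality, $\int_0^t\Psi(y_x)\dd s\le\Psi(0)+\int_0^t\Psi(y)\dd s$. Multiply the display by $m$, integrate by parts, and drop the non-negative boundary term at $t$. This gives
\[
\int_0^tm\,\Psi'(y)(y-y_x)\dd s\ge-\frac Cx\Big(\Psi(0)+\int_0^t\Psi(y)\dd s\Big).
\]
The term $c_0\int_0^tm\Psi'(y)\dot y\dd s$ obeys the same bound with $c_0$ in place of $1/x$. Integrate over $x\in(N,N']$, and let $N'\to\infty$, using \eqref{eq:conv} and $\int_{(1,\infty)}x^{-1}\nu(\mathrm dx)<\infty$.
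\end{proof}

\end{document}
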